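\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm,esint,enumerate}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Nt}{\tilde{N}}
\newcommand{\Dt}{\mathcal{D}_t^{1/2}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Car}[1]{\Vert #1\Vert_{\mathcal{C}}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title{A short proof of the Carleson perturbation theorem for the parabolic Regularity problem}
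\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Ulmer's theorem that solvability of the Regularity problem for \(\partial_t-\Div(A\nabla\cdot)\) on a Lipschitz cylinder \(\Oo\times\R\) is stable under small and large Carleson perturbations of \(A\). The proof dualises against nonnegative Green potentials, which are controlled by the maximum principle. It needs no square function and no good-\(\lambda\) inequality, and it treats bounded and unbounded \(\Oo\) together.
\end{abstract}

\tableofcontents

\section{Introduction}

This note concerns two parabolic operators whose coefficients are close in the sense of a Carleson measure, and the transfer of solvability of the Regularity problem from one to the other.

For the elliptic Dirichlet problem, results of this kind are due to Dahlberg \cite{Da} and to Fefferman, Kenig and Pipher \cite{FKP}. A perturbation of small Carleson norm preserves the exponent of solvability, and one of finite norm preserves solvability for some exponent. Kenig and Pipher \cite{KP} proved both statements for the elliptic Regularity problem, and Dai, Feneuil and Mayboroda \cite{DFM} extended them to rough domains.

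The parabolic Dirichlet problem was treated by Nystr\"om \cite{N}, Sweezy \cite{Sw}, and Hofmann and Lewis \cite{HL}. The parabolic Regularity problem was treated by Ulmer \cite{U}, whose theorem is an ingredient in the work of Dindo\v{s}, Li and Pipher \cite{DLP1} on DKP operators.
\medskip

Let \(\Omega=\Oo\times\R\), where \(\Oo\subset\R^n\) is a bounded Lipschitz domain or the region above a Lipschitz graph. For \(i=0,1\) let
\[L_i=\partial_t-\Div(A_i\nabla\cdot),\]
where \(A_i(X,t)\) is real, measurable and not necessarily symmetric, with \(A_i\xi\cdot\xi\geq\lambda_i|\xi|^2\) and \(|A_i|\leq\lambda_i^{-1}\). For \(x\in\Omega\) let \(\delta(x)\) be the distance to \(\partial\Omega\), and let \(B_x\) be the parabolic ball with centre \(x\) and radius \(\delta(x)/2\). Put
\begin{equation}\label{eq:mu}
\Ee:=A_1-A_0,\qquad \beta(x):=\Vert\Ee\Vert_{L^\infty(B_x)},\qquad d\mu:=\frac{\beta(x)^2}{\delta(x)}\,dx.
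\end{equation}

\begin{thm}[Ulmer \cite{U}]\label{thm:main}
Suppose that \(\mu\) is a Carleson measure and that \((R)^{L_0}_{q_0}\) is solvable for some \(1<q_0<\infty\).
\begin{itemize}
\item[(S)] There is \(\varepsilon>0\), depending only on \(n,\lambda_0,\Oo,q_0\) and the constant in \((R)^{L_0}_{q_0}\), such that \((R)^{L_1}_{q_0}\) is solvable whenever \(\Car{\mu}\leq\varepsilon\).
\item[(L)] Whatever the size of \(\Car{\mu}\), the problem \((R)^{L_1}_{q_1}\) is solvable for some \(1<q_1<q_0\).
\end{itemize}
\end{thm}

The dependence of \(\varepsilon\) on the constant in \((R)^{L_0}_{q_0}\) is implicit in \cite{U} and cannot be removed; see Remark \ref{rem:eps}.

The proof in \cite{U} adapts that of \cite{KP}. If \(F\) is the difference of two solutions with the same boundary data, one dualises \(\Nt(\nabla F)\) against a vector field \(h\), solves \(L_1^*v=\Div h\), and bounds the square function of \(v\). That bound is the bulk of the work. It requires a pointwise estimate of \(N(v)\) by changes of pole in the Green's function, a good-\(\lambda\) inequality on sawtooth regions, decay estimates far from the support of \(h\), and a further argument for bounded \(\Oo\).

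We first pass from \(\nabla F\) to \(F/\delta\) by Caccioppoli's inequality, and only then dualise. The dual datum \(h\) is now a scalar, and we may take it nonnegative. Its potential \(v\) is a nonnegative supersolution, which has two consequences.
\begin{itemize}
\item By the maximum principle, \(v\) lies below the solution of a Dirichlet problem with explicit data. This bounds \(N(v)\).
\item For every \(\kappa>0\), the function \(1-e^{-v/\kappa}\) is a supersolution with values in \([0,1]\). This makes \(|\nabla v|^2\one_{\{v\leq\kappa\}}\delta\,dx\) a Carleson measure of norm \(\lesssim\kappa^2\), whatever the size of \(h\).
\end{itemize}
Carleson's inequality on the dyadic level sets of \(v\) then gives the required bound on \(F\).

\subsection{Quoted results and related work}

Besides standard parabolic theory, we use three known theorems, stated in Proposition \ref{prop:known}. All three are also inputs in \cite{U}. Part (S) needs only the first; in particular, it no longer relies on perturbation theory for the Dirichlet problem. No lemma proved in \cite{U} is used.

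Several ingredients have precedents. The use of duality for the difference \(F\) comes from \cite{KP}. The passage to \(F/\delta\) and Lemma \ref{lem:dual} are close to the work of Mourgoglou, Poggi and Tolsa \cite{MPT} on Poisson problems; see \cite{DLP2} for the parabolic formulation. Their Poisson--Regularity estimate involves an \(L^1\)-type Carleson functional of the data, which the quadratic condition \eqref{eq:mu} does not control. Estimates like Proposition \ref{prop:key}, combined with a Neumann series, appear in \cite{HMM} for elliptic operators independent of the transversal variable.

The first step in the proof of Lemma \ref{lem:level} is a PDE version of the classical bound for the quadratic variation of a stopped nonnegative supermartingale (cf.\ \cite{B}). The second is a form of the John--Nirenberg lemma for Carleson measures \cite{AHLT}. The sum over level sets in Lemma \ref{lem:bilinear} is in the spirit of \cite{CMS}. Our contribution is the observation that positivity lets these elementary arguments replace the square function estimate.

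\subsection{Plan of the article}

Section \ref{sec:prelim} fixes notation and states the results we quote. Section \ref{sec:structure} derives Theorem \ref{thm:main} from three lemmas, which are proved in Sections \ref{sec:dual}--\ref{sec:bilinear}.

\section{Notations and Preliminaries}\label{sec:prelim}

\subsection{Basic definitions}

We write \(x=(X,t)\), \(y=(Y,s)\) for points of \(\R^n\times\R\), and \(\nabla\) for the spatial gradient. Balls \(B(x,r)\) are open and refer to the metric \(|x-y|=(|X-Y|^2+|t-s|)^{1/2}\). For \(P\in\partial\Omega\) we set
\[\Delta=\Delta(P,r)=B(P,r)\cap\partial\Omega,\qquad T(\Delta)=B(P,r)\cap\Omega,\qquad k\Delta=\Delta(P,kr).\]
For \(x\in\Omega\), let \(x^*\) be a nearest boundary point and \(\Delta_x=\Delta(x^*,\delta(x))\).

Let \(d=\operatorname{diam}\Oo\in(0,\infty]\). The surface measure \(\sigma\) is doubling, and \(\sigma(\Delta(P,r))\approx r^{n+1}\) for \(r\leq2d\). Hence the uncentred maximal operator \(M\) is bounded on \(L^q(\partial\Omega)\) for \(q>1\). We write \(\Vert\cdot\Vert_q\) for the norm of this space, and \(L_c^\infty\) for the bounded functions with compact support in \(\Omega\).

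The Carleson norm of a measure \(\nu\) on \(\Omega\) is
\[\Car{\nu}=\sup_\Delta\frac{\nu(T(\Delta))}{\sigma(\Delta)}.\]
Up to a constant, it suffices to test balls of radius \(r\leq2d\). Indeed, if \(r>2d\), then \(\sigma(\Delta)\approx r^2d^{n-1}\), and \(T(\Delta)\) is covered by \(\lesssim r^2/d^2\) Carleson regions of radius \(2d\).

With \(\Gamma_\alpha(P)=\{x\in\Omega:|x-P|<(1+\alpha)\delta(x)\}\), define
\[N_\alpha(g)(P)=\sup_{\Gamma_\alpha(P)}|g|,\qquad N=N_1,\qquad \av{g}(x)=\Big(\fint_{B_x}|g|^2\Big)^{1/2},\qquad \Nt(g)=N(\av{g}).\]
Changing the aperture, or the size or shape of the averaging region, gives comparable \(L^q\) norms; see \cite[Section 2.1]{DLP2}. We use Carleson's inequality
\begin{equation}\label{eq:carleson}
\int_\Omega|g|\,d\nu\lesssim\Car{\nu}\int_{\partial\Omega}N(g)\,d\sigma,
\end{equation}
and the following consequence of Fubini's theorem:
\begin{equation}\label{eq:fubini}
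\int_\Omega\fint_{B_x}|g(y)|\,dy\,dx\approx\int_\Omega|g|\,dy.
\end{equation}

If \(y\in B':=B(x,\delta(x)/8)\), then \(B'\subset B_y\). Thus \(\delta(x)^{n+1}\Vert\Ee\Vert^2_{L^\infty(B')}\lesssim\mu(B')\leq\mu(T(2\Delta_x))\), and so
\begin{equation}\label{eq:Linfty}
\Vert\Ee\Vert_{L^\infty(\Omega)}\lesssim\Car{\mu}^{1/2}.
\end{equation}

\subsection{Energy solutions}

Below, \(L=\partial_t-\Div(A\nabla\cdot)\) is any operator of the type above, with ellipticity constant \(\lambda\), and \(L^*=-\partial_t-\Div(A^T\nabla\cdot)\). Let \(\dot E\) be the space of functions with \(\nabla u,\Dt u\in L^2(\Omega)\), and \(\dot E_0\) the subspace with zero trace. Factorise \(\partial_t=\Dt\mathcal{H}_t\Dt\), where \(\mathcal H_t\) is the Hilbert transform in time, and set
\[\mathfrak a(u,\phi)=\int_\Omega A\nabla u\cdot\nabla\phi+\mathcal{H}_t\Dt u\,\Dt\phi\;dx.\]
By hidden coercivity and the Lax--Milgram lemma, the following problems have unique \emph{energy solutions} (see \cite{AEN1} and \cite[Section 2.2]{DLP2}). In each case \(\phi\) ranges over \(\dot E_0\).
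\begin{itemize}
\item \(Lu=0\) with data \(f\) in the trace space of \(\dot E\): here \(u\in\dot E\) has trace \(f\) and \(\mathfrak a(u,\phi)=0\). The same holds for \(L^*\).
\item \(LF=\Div H\) with \(H\in L^2(\Omega)^n\): here \(F\in\dot E_0\) and \(\mathfrak a(F,\phi)=-\int H\cdot\nabla\phi\). Moreover, \(\Vert\nabla F\Vert_{L^2}\lesssim\Vert H\Vert_{L^2}\).
\item \(L^*v=h\) with \(h\in L_c^\infty\): here \(v\in\dot E_0\) and \(\mathfrak a(\phi,v)=\int h\phi\). We write \(v=\Gg h\).
\end{itemize}

\subsection{Boundary value problems}

\begin{defin}
Let \(1<q<\infty\). The Dirichlet problem \((D)^L_q\) is \emph{solvable} if \(\Vert N(u)\Vert_q\leq C\Vert f\Vert_q\) for all energy solutions of \(Lu=0\) with data \(f\in L^q\). The Regularity problem \((R)^L_q\) is \emph{solvable} if
\[\Vert\Nt(\nabla u)\Vert_q\leq C\Vert f\Vert_{\dot L^q_{1,1/2}},\qquad \Vert f\Vert_{\dot L^q_{1,1/2}}:=\Vert\nabla_Tf\Vert_q+\Vert\Dt f\Vert_q,\]
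for all energy solutions with data \(f\in\dot L^q_{1,1/2}\). Here \(\nabla_T\) is the spatial tangential gradient.
\end{defin}

Recall that \((D)^L_{q'}\) is solvable if and only if the parabolic measure \(\omega_L\) lies in the reverse H\"older class \(B_q(\sigma)\) \cite[Theorem 6.2]{N}. The classes \(B_q(\sigma)\) grow as \(q\) decreases to \(1\), and their union is \(A_\infty(\sigma)\) \cite{CF}.

\begin{prop}\label{prop:known}
Let \(1<q<\infty\).
\begin{enumerate}[(a)]
\item \emph{(Dindo\v{s}--Dyer \cite{DD})} If \((R)^L_q\) is solvable, so is \((D)^{L^*}_{q'}\), with a constant controlled by \(n,\lambda,\Oo,q\) and the constant in \((R)^L_q\).
\item \emph{(Nystr\"om \cite[Section 6]{N}; Hofmann--Lewis \cite{HL})} If \(\Car{\mu}<\infty\) and \(\omega_{L_0}\in A_\infty(\sigma)\), then \(\omega_{L_1}\in A_\infty(\sigma)\).
\item \emph{(Dindo\v{s}--E.~Nystr\"om \cite{DN})} If \((R)^L_q\) is solvable, so is \((R)^L_p\) for \(1<p<q\).
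\end{enumerate}
\end{prop}

We quote these results in the same generality as \cite[Section 2.3]{U}, that is, for nonsymmetric \(A\) and both kinds of base. On the symmetry assumption in \cite{N}, see \cite{HL} and \cite[Section 1.3]{AEN2}. Statements for \(L\) pass to \(L^*\) by reversing time.

\begin{rem}\label{rem:eps}
If \(\varepsilon\) in (S) depended only on \(n,\lambda_0,\Oo,q_0\), finitely many steps along the segment from \(A_0\) to \(A_1\) would give (L) with \(q_1=q_0\). This is false. On the half-plane take \(A_0=I\), for which \((R)_{q_0}\) is solvable. In polar coordinates \((\rho,\varphi)\), take \(A_1=b\,e_\rho\otimes e_\rho+b^{-1}e_\varphi\otimes e_\varphi\), where \(b=b_0\) for \(|\varphi-\pi/2|<\pi/4\) and \(b=1\) elsewhere. Then \(\mu\) is Carleson. With \(\alpha=2/(1+b_0)\), the function \(\rho^\alpha\sin(\alpha\int_0^\varphi b)\) is a positive solution vanishing on the boundary. By the boundary Harnack principle, \(\omega_{L_1^*}\) has density comparable to \(\rho^{\alpha-1}\) near \(\rho=0\). For large \(b_0\) this is not locally in \(L^{q_0}\), so \((R)^{L_1}_{q_0}\) fails by Proposition \ref{prop:known}(a).
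\end{rem}

\subsection{Properties of solutions and the Green's function}

Let \(G(\cdot,z)\) be the Green's function of \(L\) with pole \(z\), and let \(\omega^z\) be the parabolic measure of \(L^*\). The following facts are standard. See \cite{Ar,CDK} for (P1) and (P2), \cite{GH} for (P3), and \cite{FGS,FSY,N} or \cite[Section 3]{DD} for (P4).

\begin{enumerate}[(P1)]
\item \emph{Representation.} We have \(G\geq0\) and \(\int_\Oo G((Y,s),z)\,dY\leq1\). For \(h\in L_c^\infty\),
\[\Gg h(z)=\int_\Omega G(y,z)h(y)\,dy.\]
For \(f\in C_c^\infty(\R^{n+1})\), the energy solution of \(L^*u=0\) with data \(f\) is \(u_f(z)=\int f\,d\omega^z\). Both \(\Gg h\) and \(u_f\) are bounded, are continuous on \(\overline\Omega\) with boundary values \(0\) and \(f\), and vanish for large \(t\).

\item \emph{Maximum principle.} Let \(w\) be bounded and continuous on \(\overline\Omega\), with \(\nabla w\in L^2_{loc}(\Omega)\). Suppose that \(w\geq0\) on \(\partial\Omega\), that \(w=0\) for large \(t\), and that \(L^*w\geq0\) weakly in the open set \(\{w<0\}\). Then \(w\geq0\).

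\item \emph{Bourgain's estimate.} For all \(y\in\Omega\) we have \(\omega^y(\Delta_y)\gtrsim1\).

\item \emph{Comparison with parabolic measure.} Let \(\Delta\) have radius \(r\leq2d\). Let \(z=z_\Delta\) be a backward corkscrew point: \(\delta(z)\approx r\), and \(z\) lies within spatial distance \(r\) of the centre of \(\Delta\) and precedes it in time by a large fixed multiple of \(r^2\). Then
\begin{equation}\label{eq:cfms}
\omega^z(\Delta_y)\lesssim\delta(y)^nG(y,z)\qquad\text{for }y\in T(\Delta).
\end{equation}
If \((D)^{L^*}_{q'}\) is solvable, then the \(A_\infty\) property and \(\omega^z(3\Delta)\approx1\) give \(\theta>0\) such that
\begin{equation}\label{eq:Ainfty}
\sigma(S)\lesssim\omega^z(S)^\theta\,\sigma(\Delta)\qquad\text{for all Borel sets }S\subset3\Delta.
\end{equation}
\end{enumerate}
For bounded \(\Oo\), (P4) is usually stated for \(r\) below a fixed fraction of \(d\). The remaining radii follow by a finite covering and Harnack's inequality.

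We also need a form of Caccioppoli's inequality. Define
\[\mathcal N(F)(P):=\sup_{x\in\Gamma_1(P)}\frac1{\delta(x)}\fint_{B_x}|F|.\]

\begin{lemma}\label{lem:cacc}
If \(F\) is the energy solution of \(LF=\Div H\) and \(1<q<\infty\), then
\[\Vert\Nt(\nabla F)\Vert_q\lesssim\Vert\mathcal N(F)\Vert_q+\Vert\Nt(H)\Vert_q.\]
\end{lemma}

\begin{proof}
Fix \(x=(X,t)\), write \(\delta=\delta(x)\), and let \(Q=\{|Y-X|<\delta/3,\ |s-t|<\delta^2/9\}\subset B_x\). Solve \(LF'=\Div H\) in \(Q\) with zero data on the parabolic boundary. The Poincar\'e and energy inequalities give
\[\delta^{-1}\Vert F'\Vert_{L^2(Q)}\lesssim\Vert\nabla F'\Vert_{L^2(Q)}\lesssim\Vert H\Vert_{L^2(Q)}.\]
Since \(L(F-F')=0\) in \(Q\), Caccioppoli's inequality and Moser's local bound control the \(L^2\) average of \(\nabla(F-F')\) on \(B(x,\delta/8)\) by \(\delta^{-1}\fint_Q|F-F'|\). Therefore
\[\Big(\fint_{B(x,\delta/8)}|\nabla F|^2\Big)^{1/2}\lesssim\frac1\delta\fint_{B_x}|F|+\av{H}(x).\]
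Now take suprema over cones and \(L^q\) norms.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Structure of the proof}\label{sec:structure}

In the three lemmas and the proposition below, \(1<q<\infty\) and \(L\) is an operator for which \((D)^{L^*}_{q'}\) is solvable. Implicit constants depend only on \(n,\lambda,\Oo,q\) and the constant in \((D)^{L^*}_{q'}\).

The first lemma says that it is enough to test \(F\) against nonnegative functions whose potentials have a controlled maximal function.

\begin{lemma}\label{lem:dual}
For \(F\in L^1_{loc}(\Omega)\),
\[\Vert\mathcal N(F)\Vert_q\lesssim\sup\Big\{\int_\Omega|F|h\,dx:\ 0\leq h\in L_c^\infty,\ \Vert N(\Gg h)\Vert_{q'}\leq1\Big\}.\]
\end{lemma}

The second takes the place of the good-\(\lambda\) inequality. Its right-hand side does not involve \(h\).

\begin{lemma}\label{lem:level}
Let \(0\leq h\in L_c^\infty\) and \(v=\Gg h\). For every \(\kappa>0\),
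\[\big\Vert\,|\nabla v|^2\one_{\{v\leq\kappa\}}\,\delta\,dx\,\big\Vert_{\mathcal C}\lesssim\kappa^2.\]
\end{lemma}

Summing over the level sets of \(v\) will give the third.

\begin{lemma}\label{lem:bilinear}
Let \(0\leq h\in L_c^\infty\) and \(v=\Gg h\). For every \(V\in L^2(\Omega)^n\),
\[\int_\Omega|\Ee||V||\nabla v|\,dx\lesssim\Car{\mu}^{1/2}\int_{\partial\Omega}\Nt(V)\,N_4(v)\,d\sigma.\]
\end{lemma}

These combine into one estimate, which yields both parts of the theorem.

\begin{prop}\label{prop:key}
Let \(V\in L^2(\Omega)^n\), and let \(F\) be the energy solution of \(LF=\Div(\Ee V)\). Then
\[\Vert\Nt(\nabla F)\Vert_q\lesssim\Car{\mu}^{1/2}\Vert\Nt(V)\Vert_q.\]
\end{prop}

\begin{proof}
Let \(0\leq h\in L_c^\infty\) satisfy \(\Vert N(\Gg h)\Vert_{q'}\leq1\), and put \(v_\pm=\Gg(h\one_{\{\pm F>0\}})\). Then \(0\leq v_\pm\leq\Gg h\). The equations for \(v_\pm\) and \(F\) give
\[\int_\Omega|F|h\,dx=\mathfrak a(F,v_+-v_-)=-\int_\Omega\Ee V\cdot\nabla(v_+-v_-)\,dx.\]
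By Lemma \ref{lem:bilinear}, H\"older's inequality and a change of aperture, this is \(\lesssim\Car{\mu}^{1/2}\Vert\Nt(V)\Vert_q\). By Lemma \ref{lem:dual}, the same bound holds for \(\Vert\mathcal N(F)\Vert_q\). By \eqref{eq:Linfty}, it also holds for \(\Vert\Nt(\Ee V)\Vert_q\). Lemma \ref{lem:cacc} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For \(i=0,1\) and \(V\in L^2(\Omega)^n\), let \(\Tt_iV\) be the gradient of the energy solution of \(L_iF=\Div(\Ee V)\). Let \(u_0,u_1\) be the energy solutions for \(L_0,L_1\) with the same data \(f\). Their difference lies in \(\dot E_0\), and
\[L_0(u_1-u_0)=\Div(\Ee\nabla u_1),\qquad L_1(u_1-u_0)=\Div(\Ee\nabla u_0).\]
Consequently
\begin{equation}\label{eq:identities}
\nabla u_1=\nabla u_0+\Tt_0\nabla u_1,\qquad \nabla u_1=\nabla u_0+\Tt_1\nabla u_0.
\end{equation}
By Proposition \ref{prop:known}(a), \((D)^{L_0^*}_{q_0'}\) is solvable.
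\smallskip

(S) By \eqref{eq:Linfty} and Proposition \ref{prop:key} with \(L=L_0\), we can choose \(\varepsilon\), with the stated dependence, so that \(\Car{\mu}\leq\varepsilon\) implies
\[\Vert\Tt_0V\Vert_{L^2(\Omega)}\leq\tfrac12\Vert V\Vert_{L^2(\Omega)},\qquad \Vert\Nt(\Tt_0V)\Vert_{q_0}\leq\tfrac12\Vert\Nt(V)\Vert_{q_0}.\]
The first bound and the first identity in \eqref{eq:identities} show that \(\nabla u_1=\sum_{k\geq0}\Tt_0^k\nabla u_0\) in \(L^2(\Omega)\). Hence \(\Nt(\nabla u_1)\leq\sum_k\Nt(\Tt_0^k\nabla u_0)\) pointwise, and the second bound gives
\[\Vert\Nt(\nabla u_1)\Vert_{q_0}\leq2\Vert\Nt(\nabla u_0)\Vert_{q_0}\lesssim\Vert f\Vert_{\dot L^{q_0}_{1,1/2}}.\]

(L) We have \(\omega_{L_0^*}\in A_\infty(\sigma)\). Condition \eqref{eq:mu} is unaffected by transposition and time reversal, so \(\omega_{L_1^*}\in A_\infty(\sigma)\) by Proposition \ref{prop:known}(b). Thus \((D)^{L_1^*}_{q_1'}\) is solvable for some \(1<q_1<q_0\). By Proposition \ref{prop:known}(c), so is \((R)^{L_0}_{q_1}\). The second identity in \eqref{eq:identities} and Proposition \ref{prop:key} with \(L=L_1\) now give
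\[\Vert\Nt(\nabla u_1)\Vert_{q_1}\lesssim\big(1+\Car{\mu}^{1/2}\big)\Vert\Nt(\nabla u_0)\Vert_{q_1}\lesssim\big(1+\Car{\mu}^{1/2}\big)\Vert f\Vert_{\dot L^{q_1}_{1,1/2}}.\qedhere\]
\end{proof}

\subsection{The dual function and its potential (Proof of Lemma \ref{lem:dual})}\label{sec:dual}

Let \((x_j)\) be a dense sequence in \(\Omega\), and write \(\delta_j,B_j,\Delta_j\) for \(\delta(x_j),B_{x_j},\Delta_{x_j}\). Put
\[m_j=\frac1{\delta_j}\fint_{B_j}|F|,\qquad S_j=\{P\in\partial\Omega:x_j\in\Gamma_1(P)\}\subset3\Delta_j.\]
Cones are open and the averages depend continuously on the centre, so \(\mathcal N(F)=\sup_jm_j\one_{S_j}\). By monotone convergence, it suffices to bound the \(L^q\) norm of \(\max_{j\leq J}m_j\one_{S_j}\) uniformly in \(J\).

This maximum equals \(\sum_{j\leq J}m_j\one_{S_j'}\) for some pairwise disjoint sets \(S_j'\subset S_j\). Choose \(g\geq0\) with \(\Vert g\Vert_{q'}=1\) that realises its norm, and let \(\gamma_j=\int_{S_j'}g\,d\sigma\). Then
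\[\Big\Vert\max_{j\leq J}m_j\one_{S_j}\Big\Vert_q=\sum_{j\leq J}m_j\gamma_j=\int_\Omega|F|h\,dx,\qquad h:=\sum_{j\leq J}\frac{\gamma_j}{\delta_j|B_j|}\one_{B_j}.\]
Clearly \(0\leq h\in L_c^\infty\). It remains to show that \(\Vert N(\Gg h)\Vert_{q'}\lesssim1\).

Choose \(\chi_j\in C_c^\infty(\R^{n+1})\) with \(\one_{5\Delta_j}\leq\chi_j\leq\one_{6\Delta_j}\) on \(\partial\Omega\). If \(y\in B_j\), then \(\Delta_y\subset5\Delta_j\), so \(u_{\chi_j}(y)\geq\omega^y(\Delta_y)\gtrsim1\) by (P3). On the other hand, \(B_j\) lies in a time slab of length less than \(\delta_j^2\), so \(\Gg\one_{B_j}\leq\delta_j^2\) by (P1). For large \(C\), the function
\[Cu_{\chi_j}-\delta_j^{-2}\Gg\one_{B_j}\]
is therefore nonnegative on \(B_j\) and on \(\partial\Omega\). It solves the adjoint equation in the open set where it is negative, because that set misses \(B_j\). By (P2) it is nonnegative in \(\Omega\). Since \(\delta_j|B_j|\approx\delta_j^2\sigma(\Delta_j)\), summing over \(j\) gives
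\[0\leq\Gg h\lesssim u_f,\qquad f:=\sum_{j\leq J}\frac{\gamma_j}{\sigma(\Delta_j)}\chi_j.\]
For \(0\leq\psi\in L^q(\partial\Omega)\), the inclusions \(S_j'\subset6\Delta_j\) give
\[\int_{\partial\Omega}f\psi\,d\sigma\lesssim\sum_{j\leq J}\int_{S_j'}g\,d\sigma\fint_{6\Delta_j}\psi\,d\sigma\leq\int_{\partial\Omega}g\,M\psi\,d\sigma\lesssim\Vert\psi\Vert_q.\]
Hence \(\Vert f\Vert_{q'}\lesssim1\), and \((D)^{L^*}_{q'}\) yields \(\Vert N(\Gg h)\Vert_{q'}\lesssim\Vert N(u_f)\Vert_{q'}\lesssim1\).\qed

\subsection{Carleson bound on sublevel sets (Proof of Lemma \ref{lem:level})}\label{sec:level}

\emph{Step 1: a bounded potential.} Let \(w=1-e^{-v/\kappa}\). This function takes values in \([0,1]\), is continuous on \(\overline\Omega\), and vanishes on \(\partial\Omega\) and for large \(t\). Test \(L^*v=h\) with \(\kappa^{-1}e^{-v/\kappa}\phi\), where \(\phi\in C_c^\infty(\Omega)\), using Steklov averages in time as usual. Since \(h\geq0\), we obtain in the weak sense
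\[L^*w=e^{-v/\kappa}\Big(\frac h\kappa+\frac{A\nabla v\cdot\nabla v}{\kappa^2}\Big)\geq\frac{\lambda}{e\kappa^2}|\nabla v|^2\one_{\{v\leq\kappa\}}=:g_\kappa.\]
Let \(g\in L_c^\infty\) with \(0\leq g\leq g_\kappa\). Applying (P2) to \(w-\Gg g\) gives
\begin{equation}\label{eq:bounded}
\int_\Omega G(y,z)g(y)\,dy\leq w(z)\leq1\qquad\text{for all }z\in\Omega.
\end{equation}
Put \(d\nu=g\,\delta\,dy\) and \(K=\Car{\nu}\), which is finite because \(g\in L_c^\infty\). By monotone convergence, the lemma follows once we show that \(K\lesssim1\).
\medskip

\emph{Step 2: from \(G\) to \(\delta\).} Fix \(\Delta\) of radius at most \(2d\), let \(z=z_\Delta\), and let \(\eta>0\). Call \(y\in T(\Delta)\) \emph{good} if \(G(y,z)\geq\eta\,\delta(y)/\sigma(\Delta)\), and \emph{bad} otherwise. By \eqref{eq:bounded}, the good points have \(\nu\)-measure at most \(\eta^{-1}\sigma(\Delta)\).

Apply Vitali's covering lemma to the balls \(B(y^*,2\delta(y))\ni y\) with \(y\) bad. This gives bad points \(y_j\) such that the \(\Delta_{y_j}\) are disjoint and the regions \(T(10\Delta_{y_j})\) cover all bad points. Let \(S=\bigcup_j\Delta_{y_j}\subset3\Delta\). By \eqref{eq:cfms},
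\[\omega^z(S)\lesssim\sum_j\delta(y_j)^nG(y_j,z)\lesssim\eta\sum_j\frac{\sigma(\Delta_{y_j})}{\sigma(\Delta)}\lesssim\eta.\]
Thus \(\sigma(S)\lesssim\eta^\theta\sigma(\Delta)\) by \eqref{eq:Ainfty}. The bad points therefore have \(\nu\)-measure at most
\[K\sum_j\sigma(10\Delta_{y_j})\lesssim K\sigma(S)\lesssim K\eta^\theta\sigma(\Delta).\]
Adding the two bounds and taking the supremum over \(\Delta\), we find \(K\leq C\eta^{-1}+C\eta^\theta K\). Choosing \(\eta\) with \(C\eta^\theta=1/2\) gives \(K\lesssim1\).\qed

\subsection{Summing over level sets (Proof of Lemma \ref{lem:bilinear})}\label{sec:bilinear}

For \(k\in\mathbb Z\) let \(U_k=\{2^{k-1}<v\leq2^k\}\) and \(d\nu_k=\beta\,\av{\one_{U_k}\nabla v}\,dx\). If \(x\in T(\Delta)\), then \(B_x\subset T(2\Delta)\), and \(\delta\approx\delta(x)\) on \(B_x\). Hence the Cauchy--Schwarz inequality, \eqref{eq:fubini} and Lemma \ref{lem:level} give
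\[\nu_k(T(\Delta))\lesssim\mu(T(\Delta))^{1/2}\Big(\int_{T(2\Delta)\cap U_k}|\nabla v|^2\delta\,dx\Big)^{1/2}\lesssim2^k\Car{\mu}^{1/2}\sigma(\Delta).\]
By \eqref{eq:fubini}, the Cauchy--Schwarz inequality on each \(B_x\), and \eqref{eq:carleson},
\[\int_{U_k}|\Ee||V||\nabla v|\,dx\lesssim\int_\Omega\av{\one_{U_k}V}\,d\nu_k\lesssim2^k\Car{\mu}^{1/2}\int_{\partial\Omega}\Nt(\one_{U_k}V)\,d\sigma.\]
If \(x\in\Gamma_1(P)\), then \(B_x\subset\Gamma_4(P)\). It follows that \(\Nt(\one_{U_k}V)\leq\Nt(V)\one_{\{N_4(v)>2^{k-1}\}}\). Finally, \(\nabla v=0\) almost everywhere on \(\{v=0\}\), and
\[\sum_{k\in\mathbb Z}2^k\one_{\{N_4(v)>2^{k-1}\}}\leq4N_4(v).\]
Summing over \(k\) proves the lemma, and completes the proof of Theorem \ref{thm:main}.\qed

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{AHLT}

\bibitem[Ar]{Ar} D.~G. Aronson, Non-negative solutions of linear parabolic equations, \emph{Ann. Scuola Norm. Sup. Pisa} 22 (1968).

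\bibitem[AEN1]{AEN1} P.~Auscher, M.~Egert, K.~Nystr\"om, \(L^2\) well-posedness of boundary value problems for parabolic systems with measurable coefficients, \emph{J. Eur. Math. Soc.} 22 (2020).

\bibitem[AEN2]{AEN2} P.~Auscher, M.~Egert, K.~Nystr\"om, The Dirichlet problem for second order parabolic operators in divergence form, arXiv:1611.00944.

\bibitem[AHLT]{AHLT} P.~Auscher, S.~Hofmann, J.~L. Lewis, P.~Tchamitchian, Extrapolation of Carleson measures and the analyticity of Kato's square-root operators, \emph{Acta Math.} 187 (2001).

\bibitem[B]{B} D.~L. Burkholder, Distribution function inequalities for martingales, \emph{Ann. Probab.} 1 (1973).

\bibitem[CDK]{CDK} S.~Cho, H.~Dong, S.~Kim, On the Green's matrices of strongly parabolic systems of second order, \emph{Indiana Univ. Math. J.} 57 (2008).

\bibitem[CF]{CF} R.~R. Coifman, C.~Fefferman, Weighted norm inequalities for maximal functions and singular integrals, \emph{Studia Math.} 51 (1974).

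\bibitem[CMS]{CMS} R.~R. Coifman, Y.~Meyer, E.~M. Stein, Some new function spaces and their applications to harmonic analysis, \emph{J. Funct. Anal.} 62 (1985).

\bibitem[Da]{Da} B.~E.~J. Dahlberg, On the absolute continuity of elliptic measures, \emph{Amer. J. Math.} 108 (1986).

\bibitem[DFM]{DFM} Z.~Dai, J.~Feneuil, S.~Mayboroda, Carleson perturbations for the regularity problem, arXiv:2203.07992.

\bibitem[DD]{DD} M.~Dindo\v{s}, L.~Dyer, Parabolic Regularity and Dirichlet boundary value problems, \emph{Nonlinear Anal.} 185 (2019); arXiv:1707.01001.

\bibitem[DLP1]{DLP1} M.~Dindo\v{s}, L.~Li, J.~Pipher, The \(L^p\) regularity problem for parabolic operators, arXiv:2410.23801.

\bibitem[DLP2]{DLP2} M.~Dindo\v{s}, L.~Li, J.~Pipher, Localization and interpolation of parabolic \(L^p\) Neumann problems, arXiv:2601.12429.

\bibitem[DN]{DN} M.~Dindo\v{s}, E.~Nystr\"om, A relation between the Dirichlet and the Regularity problem for parabolic equations, arXiv:2409.09197.

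\bibitem[FGS]{FGS} E.~B. Fabes, N.~Garofalo, S.~Salsa, A backward Harnack inequality and Fatou theorem for nonnegative solutions of parabolic equations, \emph{Illinois J. Math.} 30 (1986).

\bibitem[FSY]{FSY} E.~B. Fabes, M.~V. Safonov, Y.~Yuan, Behavior near the boundary of positive solutions of second order parabolic equations II, \emph{Trans. Amer. Math. Soc.} 351 (1999).

\bibitem[FKP]{FKP} R.~Fefferman, C.~E. Kenig, J.~Pipher, The theory of weights and the Dirichlet problem for elliptic equations, \emph{Ann. of Math.} 134 (1991).

\bibitem[GH]{GH} A.~Genschaw, S.~Hofmann, A weak reverse H\"older inequality for caloric measure, \emph{J. Geom. Anal.} 30 (2020).

\bibitem[HL]{HL} S.~Hofmann, J.~L. Lewis, The Dirichlet problem for parabolic operators with singular drift terms, \emph{Mem. Amer. Math. Soc.} 151 (2001).

\bibitem[HMM]{HMM} S.~Hofmann, S.~Mayboroda, M.~Mourgoglou, Layer potentials and boundary value problems for elliptic equations with complex \(L^\infty\) coefficients satisfying the small Carleson measure norm condition, arXiv:1311.0086.

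\bibitem[KP]{KP} C.~E. Kenig, J.~Pipher, The Neumann problem for elliptic equations with nonsmooth coefficients II, \emph{Duke Math. J.} 81 (1995).

\bibitem[MPT]{MPT} M.~Mourgoglou, B.~Poggi, X.~Tolsa, Solvability of the Poisson--Dirichlet problem with interior data in \(L^{p'}\)-Carleson spaces and its applications to the \(L^p\)-regularity problem, arXiv:2207.10554.

\bibitem[N]{N} K.~Nystr\"om, The Dirichlet problem for second order parabolic operators, \emph{Indiana Univ. Math. J.} 46 (1997).

\bibitem[Sw]{Sw} C.~Sweezy, \(B^q\) for parabolic measures, \emph{Studia Math.} 131 (1998).

\bibitem[U]{U} M.~Ulmer, Perturbation theory for the parabolic Regularity and Neumann problem, arXiv:2408.12529.

\end{thebibliography}
\end{document}
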